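\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{MResult}{Main Result}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Step}{Step}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Non-resonant pseudo-differential noise prevents blow-up\\ in the Euler--Poincar\'e equations}
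\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic Euler--Poincar\'e equations on $\R^d$ and $\T^d$, $d\ge2$. We show that a linear, energy-conserving Stratonovich noise makes all sufficiently smooth solutions global with probability one. The noise is given by finitely many Fourier multipliers of order $\alpha>d/2$ without three-wave resonances, and its intensity is arbitrary. On $\T^2$ the result fails at the endpoint $\alpha=1$. We also determine the effect of this noise on the dependence on initial data. For mean-zero periodic data the solution map is locally Lipschitz if $\alpha\ge2$, and it is not uniformly continuous on any ball around the origin if $1<\alpha<2$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Euler--Poincar\'e ({\bf EP}) equations \cite{HMR} for a velocity field $u$ on $\R^d$ or $\T^d$ can be written as
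\begin{equation}\label{EP}
\partial_tu+\NN(u)=0,\quad \NN(u):=({\bf I}-\Delta)^{-1}\big[(u\cdot\nabla)m+(\nabla u)^Tm+({\rm div}\,u)m\big],\quad m=({\bf I}-\Delta)u.
\end{equation}
They extend the Camassa--Holm (CH) equation to higher dimensions. The $H^1$ norm is conserved, but smooth solutions may blow up in finite time \cite{LYZ}. We consider the stochastic problem
\begin{equation}\label{SEP}
{\rm d}u+\NN(u)\dd t=\sum_{j=1}^J\A_ju\circ{\rm d}W^j+\sum_{k\ge1}\Big(\Q_ku\circ{\rm d}\widetilde W_k+h_k(t,u)\dd\overline W_k\Big),\qquad u(0)=u_0.
\end{equation}
Here $W^j,\widetilde W_k,\overline W_k$ are independent Brownian motions, the $\A_j=\ii a_j(D)$ are skew-adjoint Fourier multipliers of order $\alpha$, and the $\Q_k$ are pseudo-differential operators of order $\beta\le1$. The model is due to Tang \cite{Tang}. We have only separated the operators $\A_j$ from the rest of his Stratonovich noise.

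\subsection{Global existence under pseudo-differential noise}

In \cite[Theorem 4.1]{Tang}, problem \eqref{SEP} is solved locally, and blow-up is characterized by the $W^{1,\infty}$ norm. Global existence is proved there when the It\^o noise is strong enough to overcome the nonlinearity. This forces the $h_k$ to grow superlinearly, and the Stratonovich noise plays no part in the argument. The same mechanism is used in \cite{TW,BMX}. For later developments of the theory of pseudo-differential noise we refer to \cite{APT,KTW,AGMT}.

For linear Stratonovich noise in fluid models, blow-up can be delayed with high probability if the noise is adapted to the size of the data \cite{FL,FGL,JR}. Transport noise may also leave blow-up in place \cite{CrH,AGMT}. Our first result shows that one fixed linear noise removes blow-up almost surely, for all data.

\begin{MResult}[see Theorem \ref{T-global}]
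Suppose that $a=(a_1,\dots,a_J)$ has no three-wave resonances and that $\alpha>\max\{d/2,1+\beta\}$. Then a solution to \eqref{SEP} can blow up only if its $H^1$ norm does. It is almost surely global if the $h_k$ grow at most linearly. When $\Q_k=h_k=0$, the condition on the order is $\alpha>d/2$.
\end{MResult}

Non-resonant symbols exist for every $\alpha>1$ and every $d$. For instance, if $d\le5$ and $\nu\ne0$, the theorem applies to
\begin{equation}\label{third}
{\rm d}u+\NN(u)\dd t=\nu\sum_{j,k,l=1}^d\partial_j\partial_k\partial_lu\circ{\rm d}W^{jkl}.
\end{equation}

The closest earlier work concerns modulated dispersion. Debussche and Tsutsumi \cite{DT} showed that white noise dispersion prevents blow-up for the one-dimensional quintic Schr\"odinger equation. Chouk, Gubinelli, Li, Li and Oh \cite{CGLLO} found that an irregular modulation combines with non-resonance to regularize KdV-type equations; see also \cite{GLLO,CGLLO3}. Robert \cite{Robert} extended this to a general class of strongly non-resonant equations on tori, in the sense of \cite{MV}. We take the idea of exploiting non-resonance from these papers.

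They use a single modulation, for which non-resonance typically fails when $d\ge2$ (see \cite{Robert}). Their results in the non-resonant case also produce Lipschitz solution maps. For a Brownian modulation and a Burgers nonlinearity on $\T$, the conditions in \cite{Robert} require order $\alpha>2$. We remove the resonances by using several Brownian motions. For $d=2,3$ we also reach orders $\alpha<2$, where the solution map is not even uniformly continuous.

\subsection{Dependence on the initial data}

For It\^o noise, \cite[Theorem 5.1]{Tang} gives an alternative: either certain exit times are unstable, or the solution map is not uniformly continuous; see also \cite{MRT}. Whether Stratonovich noise can improve the dependence on the data is left open in \cite[Remark 5.1]{Tang}. We show that it can, and we find the exact order at which it starts to do so.

\begin{MResult}[see Theorems \ref{T-dep} and \ref{T-H1}]
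Consider mean-zero data on $\T^d$, with $a$ non-resonant and $\Q_k=h_k=0$. In $H^s$, $s>d/2+1$, the solution map is locally Lipschitz if $\alpha\ge2$, and it is not uniformly continuous on balls around the origin if $1<\alpha<2$. If $\alpha>\max\{d/2,(d+6)/4\}$, the problem is globally well-posed in $H^1$.
\end{MResult}

\subsection{Plan of the paper and remarks on the method}

\begin{itemize}
\item Section \ref{S2} contains the hypotheses and the results that we quote from \cite{Tang}.
\item Section \ref{S3} constructs a modified $H^\sigma$ energy whose growth rate depends only on the $H^1$ norm. Each correction solves a Poisson equation for the generator of the noise, as in the perturbed test function method \cite{PSV} and the It\^o--Tanaka trick \cite{FGP}. Correcting the energy rather than the unknown follows \cite{CKSTT,HITW}. The new point is an iteration along chains of rapidly increasing frequencies, which stops after a bounded number of steps.
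\item Section \ref{S4} proves global existence and gives the counterexample for $\alpha=1$. We do not know the optimal order when $d\ge3$.
\item Section \ref{S5} treats the dependence on the data. The positive results use an It\^o analogue of the normal form reduction in \cite{GLLO}.
\item Appendix \ref{App} collects the estimates on $\NN$.
\end{itemize}

\section{Notations and hypotheses}\label{S2}

\subsection{Notations}

Let $d\ge2$ and $\T=\R/2\pi\mathbb Z$; the value of the period plays no role. Frequency integrals are taken with respect to Lebesgue measure on $\R^d$ or counting measure on $\mathbb Z^d$. The Fourier transform is normalized by $\widehat{fg}=\hat f*\hat g$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_r^2=\int\jb\xi^{2r}|\hat f|^2$, and $\jb{\cdot,\cdot}_r$ is the corresponding inner product of $H^r$. The dot product on $\mathbb C^d$ is bilinear.

The letters $H,L,M,N$ denote dyadic numbers $1,2,4,\dots$. We put $Z_1=\{|\eta|<2\}$ and $Z_L=\{L\le|\eta|<2L\}$ for $L\ge2$. The projection onto the frequencies $|\xi|\le H$ is $P_{\le H}$, and ${\rm OP}\mathcal S^r$ is the class of pseudo-differential operators with symbols in $S^r_{1,0}$.

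\subsection{Hypotheses and local theory}

\begin{Hypothesis}\label{HA}
The map $a:\R^d\to\R^J$ is smooth and odd. For some $\alpha>1$ it satisfies $|\partial^\gamma a(\xi)|\lesssim_\gamma\jb\xi^{\alpha-|\gamma|}$ for all $\gamma$, and
\begin{equation}\label{NR}
|a(\xi_1)+a(\xi_2)+a(\xi_3)|\gtrsim|\xi_1|^{\alpha-1}|\xi_3|\quad\text{if }\ \xi_1+\xi_2+\xi_3=0,\ \ |\xi_1|\ge|\xi_2|\ge|\xi_3|\ge1 .
\end{equation}
\end{Hypothesis}

This hypothesis is preserved when $a$ is multiplied by any $\nu\neq0$. Examples are given in Lemma \ref{L-ex}. The next hypothesis describes the class of \cite{Tang}, with order at most one.

\begin{Hypothesis}\label{HQ}
For some $\beta\in[0,1]$, each $\Q_k$ is either $c_k\mathcal M_k$ or $b_k\mathcal B_k$, where:
\begin{itemize}
\item $\mathcal M_k$ and $\mathcal B_k$ are diagonal matrices of real-preserving operators, and the $\mathcal M_k$ are Fourier multipliers. Their entries form a bounded set in ${\rm OP}\mathcal S^\beta$. The entries of $\mathcal M_k+\mathcal M_k^*$ and $\mathcal B_k+\mathcal B_k^*$ form a bounded set in ${\rm OP}\mathcal S^0$.
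\item $c_k$ and $b_k$ are real diagonal matrices, $c_k$ is constant, $\sum|c_k|^2<\infty$, and $\sum\|b_k\|_r<\infty$ for all $r$.
\item For some $r_0$, $\|[g\mathcal B,\mathcal B^*g]\|_{L^2\to L^2}\lesssim\|g\|_{r_0}^2$ for all real functions $g$ and all entries $\mathcal B$ of the $\mathcal B_k$.
\end{itemize}
If all $\Q_k$ vanish, we take $\beta=0$.
\end{Hypothesis}

Standard mapping properties give, for every $r\in\R$,
\begin{equation}\label{Qmap}
\sum_k\|\Q_kf\|_{r-\beta}^2\lesssim\|f\|_r^2,\qquad\sum_k\|\Q_k^2f\|_{r-2\beta}\lesssim\|f\|_r .
\end{equation}

\begin{Hypothesis}\label{Hh}
For each $r>d/2+1$, the maps $h_k:[0,\infty)\times H^r\to H^r$ are continuous. There is a function $K$, increasing in both variables, such that for $f,g\in H^r$,
\begin{gather}
\sum_k\|h_k(t,f)\|_r^2\le K(t,\|f\|_{W^{1,\infty}})(1+\|f\|_r^2),\notag\\
\sum_k\|h_k(t,f)-h_k(t,g)\|_r^2\le K(t,\|f\|_r+\|g\|_r)\|f-g\|_r^2,\notag\\
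\sum_k\|h_k(t,f)\|_\varrho^2\le K(t,\|f\|_1)(1+\|f\|_\varrho^2),\qquad\varrho\in\{1,r\}.\label{htame}
\end{gather}
\end{Hypothesis}

The first two conditions are those of \cite{Tang}. The third holds, for instance, for smooth additive noise and for linear multiplicative noise.

Equation \eqref{SEP} is understood in its It\^o form, with the additional drift $\frac12\sum\A_j^2u+\frac12\sum\Q_k^2u$. We use the following results without proof. They need neither \eqref{NR} nor \eqref{htame}, and they also hold for $\alpha=1$.

\begin{Proposition}[{\cite[Theorems 3.1, 3.2, 4.1(I) and Lemma 4.2]{Tang}}]\label{P-local}
Assume Hypotheses \ref{HA}--\ref{Hh}.

{\bf (1)} Let $s>d/2+1+2\alpha$ and let $u_0$ be an $\F_0$-measurable $H^s$-valued random variable. Then \eqref{SEP} has a unique maximal solution $(u,\tau^*)$. Almost surely $\tau^*>0$, $u\in C([0,\tau^*);H^s)$, and $\limsup_{t\to\tau^*}\|u(t)\|_{W^{1,\infty}}=\infty$ on $\{\tau^*<\infty\}$.

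{\bf (2)} For $r\ge1$ and $f\in H^{r+2}$, we have $\sum_k\big|\jb{\Q_k^2f,f}_r+\|\Q_kf\|_r^2\big|\lesssim\|f\|_r^2$.

{\bf (3)} For $r>d/2+1$ and $f\in H^{r+1}$, we have $|\jb{\NN(f),f}_r|\lesssim\|f\|_{W^{1,\infty}}\|f\|_r^2$.
\end{Proposition}

\section{Cancellation of the nonlinear flux}\label{S3}

The generator of \eqref{SEP} is $\LL=\LL_\NN+\LL_\A+\LL_\Q+\LL_h$, where
\begin{gather*}
\LL_\NN\Psi=-\Psi'(u)[\NN(u)],\qquad\LL_h\Psi=\frac12\sum_k\Psi''(u)[h_k(t,u),h_k(t,u)],\\
\LL_\A\Psi=\frac12\sum_j\Big(\Psi'(u)[\A_j^2u]+\Psi''(u)[\A_ju,\A_ju]\Big),
\end{gather*}
and $\LL_\Q$ is defined like $\LL_\A$. Although $\LL_\A$ annihilates every Sobolev norm, it can be used to cancel the flux $\LL_\NN\|u\|_\sigma^2$.

\begin{Theorem}\label{T-energy}
Assume Hypotheses \ref{HA}--\ref{Hh} with $\alpha>\max\{d/2,1+\beta\}$. Let $\sigma>d/2+1$ and $R>0$. There is a continuous real polynomial $\EE$ on $H^\sigma$ such that, for all $u\in H^{\sigma+2\alpha}$ with $\|u\|_1\le R$ and all $t\le T$,
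\begin{equation}\label{Eprop}
\tfrac12\|u\|_\sigma^2\le\EE(u)\le\tfrac32\|u\|_\sigma^2,\qquad\LL\EE(u)\le C_{R,T}\,(1+\|u\|_\sigma^2).
\end{equation}
If all $h_k$ vanish, then $\LL\EE(u)\le C_R\|u\|_\sigma^2$.
\end{Theorem}

\begin{proof}
Put
\[
\varepsilon=2\alpha-\max\{d,2+2\beta\}>0,\qquad\delta=\min\Big\{\frac14,\frac{\varepsilon}{2d+8}\Big\}.
\]
We work at frequencies $N\ge N_0$, where $N_0$ is large and will be fixed in Step \ref{St5}. Throughout, $\|u\|_1\le R$. Implicit constants may depend on $R$, but not on $N_0$ or on any dyadic parameter.

\begin{Step}\label{St1} Blocks and correctors.\end{Step}

A \emph{block} is an $m$-linear form, with $2\le m\le3+1/\delta$, of the form
\[
\Lambda(f_1,\dots,f_m)=\int_{\xi_1+\dots+\xi_m=0}p(\xi_1,\dots,\xi_m)\big[\hat f_1(\xi_1),\dots,\hat f_m(\xi_m)\big],
\]
where the symbol $p$ takes values in the $m$-linear forms on $\mathbb C^d$. We write $\Lambda(u)=\Lambda(u,\dots,u)$. The block has \emph{height} $H$ if all $|\xi_i|\lesssim H$ on the support of $p$. We denote by $\|\Lambda\|$ the least constant such that, for all complex-valued $f_i$,
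\[
\int|p|\prod_i|\hat f_i|\le\|\Lambda\|\,\|f_1\|_\sigma\|f_2\|_\sigma\prod_{i\ge3}\|f_i\|_1 .
\]
In a block of height $H$, each argument may be projected onto frequencies $\lesssim H$. Hence \eqref{Nlow}, \eqref{Qmap} and \eqref{htame} give
\begin{equation}\label{block}
\begin{aligned}
|\Lambda(u)|&\lesssim\|\Lambda\|\,\|u\|_\sigma^2,&|\LL_\NN\Lambda(u)|&\lesssim H^{d/2+\delta}\|\Lambda\|\,\|u\|_\sigma^2,\\
|\LL_\Q\Lambda(u)|&\lesssim H^{2\beta}\|\Lambda\|\,\|u\|_\sigma^2,\qquad&|\LL_h\Lambda(u)|&\lesssim_T\|\Lambda\|(1+\|u\|_\sigma^2).
\end{aligned}
\end{equation}
The \emph{phase} of a block is $\Phi=\sum_ia(\xi_i)\in\R^J$. The operator $\LL_\A$ multiplies the symbol by $-\frac12|\Phi|^2$. If $|\Phi|$ is bounded below on the support of $p$, we call the block $\Gamma$ with symbol $2p/|\Phi|^2$ the \emph{corrector} of $\Lambda$. It satisfies
\begin{equation}\label{poisson}
\LL_\A\Gamma=-\Lambda,\qquad\|\Gamma\|\le2\|\Lambda\|\,(\inf|\Phi|)^{-2}.
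\end{equation}

Now let $0\le k\le1+1/\delta$ and $M_1,\dots,M_k\le N^{1-\delta}$. For a block with $m=k+2$, denote the frequencies by $\xi,\xi',\eta_1,\dots,\eta_k$. Put $\boldsymbol\eta=(\eta_1,\dots,\eta_k)$ and $\bar\eta=\sum\eta_j$, and eliminate $\xi'=-\xi-\bar\eta$. We say that the block has \emph{type} $(N;M_1,\dots,M_k)$ and \emph{weight} $w$ if the following hold:
\begin{itemize}
\item $p(\xi,\boldsymbol\eta)$ is smooth in $\xi\in\R^d$;
\item $p$ vanishes unless $\eta_j\in Z_{M_j}$ for all $j$ and $|\xi|$ is within $2kN^{1-\delta}$ of $[N/2,2N]$;
\item $|\partial_\xi^\gamma p|\lesssim_\gamma w\,N^{2\sigma-|\gamma|}\prod_jM_j^{1-d/2}$ for all $\gamma$.
\end{itemize}
For $N_0$ large, $|\xi|$ and $|\xi'|$ then lie in $[N/4,4N]$, so the height is $N$. Since $\|\hat f\|_{L^1(Z_M)}\lesssim M^{d/2-1}\|f\|_1$, such a block satisfies $\|\Lambda\|\lesssim w$.

Take a smooth dyadic partition of unity $1=\phi_<+\sum_{N\ge N_0}\phi_N$, with $\phi_N$ supported in $N/2\le|\xi|\le2N$. Then
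\[
\|u\|_\sigma^2=E_<(u)+\sum_{N\ge N_0}E_N(u),\qquad E_N(u)=\int\phi_N(\xi)\jb\xi^{2\sigma}\,\hat u(\xi)\cdot\hat u(-\xi).
\]
The block $E_N$ has $k=0$ and weight $1$.

\begin{Step}\label{St2} Differentiation along the nonlinearity.\end{Step}

Let $\Pi$ have type $(N;M_1,\dots,M_k)$ and weight $\rho$, with $k\le1/\delta$ and $M_1\le\dots\le M_k$. Put $M_0=1$. We claim that
\begin{equation}\label{expand}
\LL_\NN\Pi=\Upsilon+\sum_{L\le N^{1-\delta}}\Lambda_L+\sum_{H\ge N/8}(\Theta_H^1+\Theta_H^2),
\end{equation}
where:
\begin{itemize}
\item[(a)] $|\Upsilon(u)|\lesssim\rho M_k^{d/2+\delta}\|u\|_\sigma^2$, and $\Upsilon=0$ if $k=0$;
\item[(b)] $\Lambda_L$ has type $(N;M_1,\dots,M_k,L)$ and weight $\rho\max\{L,M_k\}^{d/2}$;
\item[(c)] $\Theta^i_H$ is a block of height $H$, and $\|\Theta^i_H\|\lesssim\rho N^{d/2+\delta}(N/H)^{\sigma-1}$.
\end{itemize}

Let $\Upsilon$ collect the terms in which $\NN(u)$ occupies one of the last $k$ arguments. Then (a) follows from \eqref{Nlow} with $r=1$.

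In the other two terms, $\NN(u)$ is evaluated at a frequency $\zeta$ with $N/4\le|\zeta|\le4N$. Let $-\Lambda_L$ collect the contributions in which one of the two input frequencies of $\NN$, say $\eta$, lies in $Z_L$ with $L\le N^{1-\delta}$. The other input is then comparable to $N$. With $\xi'=-\xi-\eta-\bar\eta$, the symbol of $-\Lambda_L$ on $\eta\in Z_L$ is
\[
p(\xi+\eta,\boldsymbol\eta)\big[2\nn(\xi,\eta)[X,Y],X',\dots\big]+p(\xi,\boldsymbol\eta)\big[X,2\nn(\xi',\eta)[X',Y],\dots\big].
\]
Here $\nn$ is the symbol \eqref{nsymbol} of $\NN$, and $X,X',Y$ are the amplitudes at $\xi,\xi',\eta$. Insert the decomposition \eqref{para}. The two transport terms add up to
\[
\Big\{\ii(\xi\cdot Y)\big(p(\xi+\eta,\boldsymbol\eta)-p(\xi,\boldsymbol\eta)\big)-\ii\big((\eta+\bar\eta)\cdot Y\big)p(\xi,\boldsymbol\eta)\Big\}[X,X',\dots].
\]
By the mean value theorem, this expression obeys the symbol bounds of $p$ multiplied by $\max\{L,M_k\}$. The two remainder terms from \eqref{para} obey the bounds of $p$ multiplied by $L$. The weight is therefore $\rho\max\{L,M_k\}L^{d/2-1}$. Since $d\ge2$, this proves (b).

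In the remaining contributions, both input frequencies $\xi_1,\xi_2$ of $\NN$ exceed $N^{1-\delta}$ in modulus. By symmetry we may order them, $|\xi_1|\ge|\xi_2|$, at the cost of a factor $1$ or $2$ in the symbol. Let $\Theta_H^i$ be the part in which $\NN(u)$ occupies the $i$-th argument and $\xi_1\in Z_H$. Necessarily $H\ge N/8$. As the two $H^\sigma$ arguments of this block we take the one at $\xi_1$ and the untouched one of the first two arguments of $\Pi$. By \eqref{nweight},
\[
\jb\zeta^\sigma|\nn(\xi_1,\xi_2)|\lesssim N^\delta(N/H)^{\sigma-1}\jb{\xi_1}^\sigma\jb{\xi_2}.
\]
We bound the convolution in $(\xi_1,\xi_2)$ pointwise by the Cauchy--Schwarz inequality, and then take the $L^2$ norm over $|\zeta|\le4N$. This costs $N^{d/2}$ and proves (c).

\begin{Step}\label{St3} The phases.\end{Step}

Since $a$ is odd and $|\nabla a(\xi)|\lesssim\jb\xi^{\alpha-1}$, the phase of $\Pi$ is $O(N^{\alpha-1}M_k)$. It vanishes if $k=0$. The phase $\Phi$ of $\Lambda_L$ or $\Theta_H^i$ is the sum of a phase of this form and the phase of one triad. We \emph{select} the following blocks in \eqref{expand}.

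\smallskip
(S1) \emph{The blocks $\Lambda_L$ with $L\ge2$ if $k=0$, and with $L\ge N^\delta M_k$ if $k\ge1$.} The triad is $(\xi,\eta,-\xi-\eta)$. By \eqref{NR}, its phase is $\gtrsim N^{\alpha-1}L$, which dominates the other part when $N_0$ is large. Moreover, $\partial_\xi^\gamma\Phi=\partial^\gamma a(\xi)-\partial^\gamma a(\xi+\eta+\bar\eta)$ for $\gamma\ne0$. Thus
\[
|\Phi|\gtrsim N^{\alpha-1}L,\qquad|\partial_\xi^\gamma\Phi|\lesssim_\gamma N^{\alpha-1-|\gamma|}L .
\]
So the corrector of $\Lambda_L$ has type $(N;M_1,\dots,M_k,L)$ and weight $\rho N^{2-2\alpha}L^{d/2-2}$.

\smallskip
(S2) \emph{All the blocks $\Theta_H^i$, provided that $M_k\le N^{1-2\delta}$.} The triad is $(\xi_1,\xi_2,-\zeta)$. By \eqref{NR}, its phase is $\gtrsim H^{\alpha-1}N^{1-\delta}$, while the other part is $O(N^{\alpha-2\delta})$. By (c) and \eqref{poisson}, the corrector $\Gamma$ satisfies
\begin{equation}\label{terminal}
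\|\Gamma\|\lesssim\rho H^{d/2-2\alpha+3\delta}(N/H)^{\sigma+d/2-3+3\delta}\lesssim\rho H^{d/2-2\alpha+3\delta}.
\end{equation}
Here we used $\sigma+d/2>d+1\ge3$.

\begin{Step}\label{St4} The iteration.\end{Step}

We define \emph{parents} recursively. Each $E_N$ with $N\ge N_0$ is a parent. For every parent we expand $\LL_\NN\Pi$ by \eqref{expand}, and we form the correctors of all selected blocks. The correctors from (S1) are new parents. Those from (S2) are not expanded further.

A parent with $k\ge1$ has $M_1\ge2$, $M_{j+1}\ge N^\delta M_j$ and $M_k\le N^{1-\delta}$. Hence $k\le1/\delta$. In particular the recursion stops, and all implicit constants are uniform. We claim that such a parent has weight
\begin{equation}\label{weight}
\rho=N^{2-2\alpha}M_k^{d/2-2},\qquad\text{where}\quad N^{2\beta}\rho+M_k^{d/2}\rho\lesssim N^{-\varepsilon}.
\end{equation}
For the inequality, note that $M_k^{d/2}\rho=N^{2-2\alpha}M_k^{d-2}\le N^{d-2\alpha}$. Also $\rho\le N^{2-2\alpha}+N^{d/2-2\alpha}$, and $2\beta+d/2\le\max\{2+2\beta,d\}$. In particular $\rho\lesssim1$, so the formula for $\rho$ follows by induction from (S1).

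Let $\mathcal G$ be the family of all correctors, and let $H_\Gamma$ be the height of $\Gamma\in\mathcal G$. By \eqref{terminal} and \eqref{weight},
\begin{equation}\label{Gsize}
\|\Gamma\|\lesssim H_\Gamma^{-2\beta-\varepsilon/2},\qquad\Gamma\in\mathcal G .
\end{equation}
Each $N$ has $O((\log N)^{1/\delta})$ parents, and a corrector of height $H$ comes from some $N\le8H$. So there are $O((\log H)^{1+1/\delta})$ correctors of height $H$. Consequently
\begin{equation}\label{count}
\sum_{\Gamma\in\mathcal G}H_\Gamma^{-\varepsilon/2}\log H_\Gamma\longrightarrow0\quad\text{as }N_0\to\infty .
\end{equation}

For $\Gamma\in\mathcal G$, let $e_\Gamma$ be $\LL_\NN\Gamma$ minus the blocks selected from it. We claim that
\begin{equation}\label{error}
|e_\Gamma(u)|\lesssim H_\Gamma^{-\varepsilon/2}\log H_\Gamma\;\|u\|_\sigma^2 .
\end{equation}
If $\Gamma$ comes from (S2), nothing is selected. Then \eqref{block} and \eqref{terminal} give the factor $H^{d-2\alpha+4\delta}\le H^{-\varepsilon/2}$. If $\Gamma$ is a parent, we use \eqref{weight} on three kinds of terms.
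\begin{itemize}
\item The term $\Upsilon$ contributes $\rho M_k^{d/2+\delta}\lesssim N^{-\varepsilon+\delta}$.
\item There are $O(\log N)$ unselected blocks $\Lambda_L$. Each has $L<N^\delta M_k$ and contributes at most $\rho(N^\delta M_k)^{d/2}\lesssim N^{-\varepsilon+d\delta/2}$.
\item The blocks $\Theta_H^i$ are unselected only if $M_k>N^{1-2\delta}$. Summed over $H$, they then contribute $\rho N^{d/2+\delta}\le\rho M_k^{d/2}N^{(d+1)\delta}\lesssim N^{-\varepsilon+(d+1)\delta}$.
\end{itemize}
Since $(d+4)\delta\le\varepsilon/2$, this proves \eqref{error}.

\begin{Step}\label{St5} Conclusion.\end{Step}

Define
\[
\EE(u)=\|u\|_\sigma^2+{\rm Re}\sum_{\Gamma\in\mathcal G}\Gamma(u).
\]
By \eqref{Gsize} and \eqref{count}, this is a continuous polynomial on $H^\sigma$. We fix $N_0=N_0(R)$ so large that the first assertion in \eqref{Eprop} holds.

Suppose first that $\hat u$ has compact support, so that all the sums below are finite. We have $\LL_\A\|u\|_\sigma^2=0$. Each selected block occurs once in $\LL_\NN$ of its parent, and by \eqref{poisson} it is cancelled by $\LL_\A$ of its corrector. The only unselected block in $\LL_\NN E_N$ is the one with $L=1$, which we call $\Lambda_1^N$. Therefore
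\[
(\LL_\NN+\LL_\A)\EE={\rm Re}\Big(\LL_\NN E_<+\sum_{N\ge N_0}\Lambda_1^N+\sum_{\Gamma\in\mathcal G}e_\Gamma\Big).
\]
By \eqref{Nlow}, the first term is $O(N_0^{d/2+\delta}\|u\|_\sigma^2)$. The block $\Lambda_1^N$ has weight $1$, so
\[
|\Lambda^N_1(u)|\lesssim\int_{N/4\le|\xi|\le4N}\jb\xi^{2\sigma}|\hat u|^2 ,
\]
and the second term is $O(\|u\|_\sigma^2)$. So is the third, by \eqref{count} and \eqref{error}. Hence $(\LL_\NN+\LL_\A)\EE(u)\le C_R\|u\|_\sigma^2$. Both sides are continuous on $H^{\sigma+2\alpha}$, so frequency truncation removes the restriction on $\hat u$.

Finally, $\LL_\Q\|u\|_\sigma^2\lesssim\|u\|_\sigma^2$ by Proposition \ref{P-local}(2), and $\LL_h\|u\|_\sigma^2\lesssim_T1+\|u\|_\sigma^2$ by \eqref{htame}. The same bounds hold for $\sum_\Gamma|\LL_\Q\Gamma|$ and $\sum_\Gamma|\LL_h\Gamma|$, by \eqref{block}, \eqref{Gsize} and \eqref{count}.
\end{proof}

We close this section by showing that Hypothesis \ref{HA} can be met at every order.

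\begin{Lemma}\label{L-ex}
Let $\chi$ be smooth and even, equal to $0$ near the origin and to $1$ for $|\xi|\ge1$. For every $\alpha>1$, Hypothesis \ref{HA} holds with $J=d^3$ and
\begin{equation}\label{example}
a(\xi)=\chi(\xi)|\xi|^{\alpha-3}\,\xi\otimes\xi\otimes\xi .
\end{equation}
For $\alpha=3$ the cut-off may be omitted, which gives \eqref{third}.
\end{Lemma}

\begin{proof}
Only \eqref{NR} needs proof. Put $b(\xi)=|\xi|^{\alpha-3}\xi^{\otimes3}$ and $S=\sum_ib(\xi_i)$. By homogeneity, it suffices to show that $|S|\gtrsim|\xi_3|$ when $|\xi_1|=1\ge|\xi_2|\ge|\xi_3|>0$.

For small $\xi_3$ we have $S=-Db(\xi_1)\xi_3+O(|\xi_3|^2+|\xi_3|^\alpha)$. Write $\xi_3=t\xi_1+\eta$ with $\eta\perp\xi_1$. Then $|Db(\xi_1)\xi_3|^2=\alpha^2t^2+3|\eta|^2\ge|\xi_3|^2$, which gives the bound.

For $|\xi_3|$ bounded below, compactness reduces the claim to $S\ne0$. If the triad is collinear, then $|\xi_1|=|\xi_2|+|\xi_3|$ and $|S|=|\xi_1|^\alpha-|\xi_2|^\alpha-|\xi_3|^\alpha>0$. Otherwise, choose vectors $e,f$ with $e\cdot\xi_1=f\cdot\xi_2=1$ and $e\cdot\xi_2=f\cdot\xi_1=0$. Contracting $S$ with $e\otimes e\otimes f$ gives $-|\xi_3|^{\alpha-3}\ne0$.
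\end{proof}

\section{Blow-up criterion and global existence}\label{S4}

\begin{Theorem}\label{T-global}
Assume Hypotheses \ref{HA}--\ref{Hh} on $\R^d$ or $\T^d$, with
\[
\alpha>\max\{d/2,\,1+\beta\}.
\]
Let $s>d/2+1+2\alpha$, let $u_0$ be any $\F_0$-measurable $H^s$-valued random variable, and let $(u,\tau^*)$ be the maximal solution to \eqref{SEP}.

{\bf (I)} Almost surely on $\{\tau^*<\infty\}$, we have $\limsup_{t\to\tau^*}\|u(t)\|_1=\infty$.

{\bf (II)} Suppose that for every $T>0$ there is $C_T$ such that
\begin{equation}\label{growth}
\sum_k\Big(\|h_k(t,f)\|_1^2-\frac{2\jb{h_k(t,f),f}_1^2}{\ee+\|f\|_1^2}\Big)\le C_T(\ee+\|f\|_1^2),\qquad t\le T,\ f\in H^s.
\end{equation}
Then $\mathbb P(\tau^*=\infty)=1$.

{\bf (III)} If $\Q_k=h_k=0$ for all $k$, then $u$ is global and $\|u(t)\|_1=\|u_0\|_1$. Moreover, for $d/2+1<\sigma\le s-2\alpha$,
\[
\E\big[\|u(t)\|_\sigma^2\,\big|\,\F_0\big]\le3\ee^{Ct}\|u_0\|_\sigma^2,
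\]
where $C$ depends on $u_0$ only through $\|u_0\|_1$.
\end{Theorem}

\begin{Remark}
The criterion in \cite[Theorem 4.1(II)]{Tang} involves the left side of \eqref{growth}, computed in $H^\sigma$ with $\sigma>d/2+1$. For large $f$, that quantity has to be less than $-c\|f\|_{W^{1,\infty}}\|f\|_\sigma^2$, with a prescribed $c>0$. Condition \eqref{growth} asks for no negativity. It holds for $h_k=0$, and for any noise of linear growth in $H^1$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{T-global}]
Fix $\sigma\in(d/2+1,s-2\alpha]$. Then $u$ is an $H^\sigma$-valued It\^o process on $[0,\tau^*)$. By restricting to events in $\F_0$, we may assume that $\|u_0\|_s$ is bounded. Let $\tau_n=\inf\{t:\|u(t)\|_\sigma\ge n\}$. By Proposition \ref{P-local}(1), $\tau_n\uparrow\tau^*$, and $\tau_n<\tau^*$ on $\{\tau^*<\infty\}$.

(I) Fix $T$ and $R$ with $R\ge\|u_0\|_1$. Let $\theta_R=\inf\{t<\tau^*:\|u(t)\|_1>R\}$, with $\inf\varnothing=\infty$, and take $\EE$ from Theorem \ref{T-energy}. By It\^o's formula and \eqref{Eprop}, for some $C=C(R,T)$ the process $\ee^{-Ct}(1+\EE(u(t)))$, stopped at $T\wedge\theta_R\wedge\tau_n$, is a nonnegative local supermartingale. It is therefore a supermartingale, and
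\[
\mathbb P(\tau^*\le T,\ \theta_R=\infty)\le\mathbb P(\tau_n\le T\wedge\theta_R)\le\frac{\ee^{CT}\,\E(2+3\|u_0\|_\sigma^2)}{n^2}.
\]
Let $n\to\infty$, and then take the union over integers $R$ and $T$.

(II) We have $\jb{\NN(u),u}_1=0$ by Lemma \ref{L-N}, and the $\A_j$ are skew-adjoint on $H^1$. Together with Proposition \ref{P-local}(2) and \eqref{growth}, this gives $\LL\log(\ee+\|u\|_1^2)\le C$ for $t\le T$. So $\log(\ee+\|u(t)\|_1^2)+C(T-t)$, stopped at $T\wedge\tau_n$, is a nonnegative supermartingale. The maximal inequality, applied uniformly in $n$, shows that $\sup_{t<T\wedge\tau^*}\|u(t)\|_1<\infty$ almost surely. Now apply (I).

(III) In this case It\^o's formula gives ${\rm d}\|u\|_1^2=0$. For $R\ge\|u_0\|_1$, the process $\ee^{-2C_Rt}\EE(u(t))$ is a nonnegative local supermartingale. The estimate follows from \eqref{Eprop}.
\end{proof}

On $\T^2$, the noise \eqref{example} alone thus prevents blow-up for every $\alpha>1$. It fails to do so at $\alpha=1$.

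\begin{Proposition}\label{P-sharp}
On $\T^d$, let $a$ be given by \eqref{example} with $\alpha=1$, and let $\Q_k=h_k=0$. For $u_0=-\sin(x_1)e_1$, we have $\tau^*\le2$ almost surely.
\end{Proposition}

\begin{proof}
On functions of $x_1$, the operator $\A_{111}$ equals $\partial_1$ and the other $\A_{jkl}$ vanish. Hence $u=\psi(t,x_1+W^{111}_t)e_1$, where $\psi$ solves the CH equation
\[
\psi_t+\psi\psi_x+\partial_x({\bf I}-\partial_x^2)^{-1}\big(\psi^2+\tfrac12\psi_x^2\big)=0,\qquad\psi(0)=-\sin x .
\]
We conclude by the classical argument for odd data, cf.\ \cite{CE}. The solution stays odd, and $({\bf I}-\partial_x^2)^{-1}$ preserves positivity. Differentiating in $x$, we find that $y=\psi_x(t,0)$ satisfies $y'\le-y^2/2$ with $y(0)=-1$. So $y$ cannot stay finite up to time $2$.
\end{proof}

\section{Effect of the noise on the solution map}\label{S5}

In this section we assume Hypothesis \ref{HA} and consider
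\begin{equation}\label{pure}
{\rm d}u+\NN(u)\dd t=\sum_{j=1}^J\A_ju\circ{\rm d}W^j,\qquad x\in\T^d,
\end{equation}
with deterministic data. Let $W=(W^1,\dots,W^J)$ and $U(t)=\exp(\ii a(D)\cdot W_t)$, which is unitary on every $H^r$. By \eqref{nbound}, each Fourier coefficient of $\NN(u)$ is a continuous quadratic form on $H^1$, and the zeroth one vanishes. Since also $a(0)=0$, the mean is conserved. We write $H^r_0$ for the mean-zero subspace of $H^r$.

\begin{Definition}
Let $r\ge1$. An $H^r$ solution to \eqref{pure} is a continuous adapted $H^r$-valued process such that $\partial_t(U^{-1}u)=-U^{-1}\NN(u)$ holds for each Fourier coefficient.
\end{Definition}

By the product rule, this is equivalent to the It\^o form of \eqref{pure} for each coefficient. Let $s>d/2+1$ and $R>0$. For smooth data with $\|u_0\|_s\le R$, we have $\frac{\rm d}{{\rm d}t}\|u\|_s^2=-2\jb{\NN(u),u}_s$ pathwise. Proposition \ref{P-local} then gives a deterministic $T_R>0$ such that the solution is smooth and $\|u(t)\|_s\le2R$ on $[0,T_R]$.

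\begin{Theorem}\label{T-dep}
Let $s>d/2+1$, $R>0$ and $0<T\le T_R$. Let $X_R$ be the set of smooth $u_0\in H^s_0$ with $\|u_0\|_s\le R$.

{\bf (i)} If $\alpha\ge2$, then the solutions with data $u_0,v_0\in X_R$ satisfy
\[
\E\sup_{t\le T}\|u(t)-v(t)\|_s^2\le C_R\|u_0-v_0\|_s^2 .
\]
In particular, the solution map has a Lipschitz extension to the closure of $X_R$ in $H^s$.

{\bf (ii)} If $1<\alpha<2$, then there are $u_0^n,v_0^n\in X_R$ such that
\[
\|u_0^n-v_0^n\|_s\to0,\qquad\liminf_{n\to\infty}\E\|u^n(T)-v^n(T)\|_s>0 .
\]
\end{Theorem}

\begin{Theorem}\label{T-H1}
Let $\alpha>\max\{d/2,(d+6)/4\}$. For every $u_0\in H^1_0$, equation \eqref{pure} has a unique global $H^1$ solution, and $\|u(t)\|_1=\|u_0\|_1$. For data $u_0,v_0\in H^1_0$ of norm at most $R$, and for all $T>0$,
\[
\E\sup_{t\le T}\|u(t)-v(t)\|_1^2\le C_{R,T}\|u_0-v_0\|_1^2 .
\]
\end{Theorem}

Theorem \ref{T-H1} covers \eqref{third} for $d\le5$. We do not claim that its range of $\alpha$ is optimal.

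\subsection{The Lipschitz estimates}

\begin{Lemma}\label{L-Lip}
Suppose that either $r>d/2+1$ and $\alpha\ge2$, or $r=1$ and $\alpha>\max\{d/2,(d+6)/4\}$. Let $u,v$ be mean-zero $H^r$ solutions whose norms are at most $R$ up to a stopping time $\tau$. Then
\[
\E\sup_{t\le T\wedge\tau}\|u(t)-v(t)\|_r^2\le C_{R,T}\|u_0-v_0\|_r^2 .
\]
\end{Lemma}

\begin{proof}
Only interactions with $\xi$, $\eta$ and $\zeta=\xi+\eta$ all nonzero contribute to $\NN(u)$. For these, put $\Phi=a(\xi)+a(\eta)-a(\zeta)$. Fix a large $K_0$. Let $\NN_<$ be the part of $\NN$ with $|\xi|,|\eta|\le K_0$, which is bounded on $H^r$. On the remaining interactions, let ${\bf B}$ and ${\bf C}_j$ be the bilinear operators with symbols $2\nn/|\Phi|^2$ and $2\ii\Phi_j\nn/|\Phi|^2$. We claim that
\begin{equation}\label{three}
\begin{gathered}
\|{\bf B}(f,g)\|_r\le o(1)\|f\|_r\|g\|_r\quad(K_0\to\infty),\qquad\|{\bf C}_j(f,g)\|_r\lesssim\|f\|_r\|g\|_r,\\
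\|{\bf B}(\NN(f,g),f')\|_r\lesssim\|f\|_r\|g\|_r\|f'\|_r ,
\end{gathered}
\end{equation}
and that all the sums involved converge absolutely.

Suppose first that $r>d/2+1$ and $\alpha\ge2$. By symmetry let $|\xi|\ge|\eta|$. Then $|\nn|\lesssim|\xi|^2/|\zeta|$ and $|\Phi|\gtrsim|\xi|\min\{|\eta|,|\zeta|\}$. Treating the cases $|\eta|\le|\xi|/2$ and $|\eta|>|\xi|/2$ separately, and using $r>2$, we get
\[
|\zeta|^{r-1}|\nn|+|\zeta|^r\frac{|\nn|}{|\Phi|}\lesssim|\xi|^r,\qquad|\zeta|^r\frac{|\nn|}{|\Phi|^2}\lesssim|\xi|^{r-1}.
\]
Now use Young's inequality and $\|\hat f\|_{\ell^1}\lesssim\|f\|_{r-1}$. It follows that $\NN:H^r\times H^r\to H^{r-1}$, ${\bf C}_j:H^r\times H^r\to H^r$ and ${\bf B}:H^{r-1}\times H^{r-1}\to H^r$ are bounded. Also, ${\bf B}:H^r\times H^r\to H^r$ has norm $O(1/K_0)$. This proves \eqref{three}.

Now let $r=1$. Consider the interactions in which the largest of $\xi,\eta,\zeta$ lies in $Z_H$ and the smallest lies in $Z_M$. There $|\zeta||\nn|\lesssim(H/M)|\xi||\eta|$ and $|\Phi|\gtrsim H^{\alpha-1}M$. Summing over the smallest frequency by the Cauchy--Schwarz inequality costs $M^{d/2}$. So the corresponding pieces of ${\bf C}_j$ and ${\bf B}$ have norms $H^1\times H^1\to H^1$ bounded, respectively, by constant multiples of
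\[
H^{2-\alpha}M^{d/2-2}\qquad\text{and}\qquad H^{3-2\alpha}M^{d/2-3}.
\]
Inserting $\NN(f,g)$ in ${\bf B}$ costs $H^{d/2+\delta}$ for any $\delta>0$, by \eqref{Nlow}. For $1\le M\le H$ and small $\delta$, all three resulting bounds are at most a fixed negative power of $H$. Indeed, $\alpha>2$, $2\alpha>3+d/2$ and $2\alpha>d$. Summation proves \eqref{three}.

Next, for each interaction, we apply the product rule to $\ee^{\ii\Phi\cdot W}$ times the two Fourier coefficients of $U^{-1}u$, which are $C^1$ in time. Here
\[
{\rm d}\ee^{\ii\Phi\cdot W}=\ee^{\ii\Phi\cdot W}\big(\ii\Phi\cdot{\rm d}W-\tfrac12|\Phi|^2\dd t\big).
\]
We may sum over the interactions by \eqref{nbound}, \eqref{three} and dominated convergence. The result is
\[
{\rm d}\big[U^{-1}(u-{\bf B}(u,u))\big]=U^{-1}\Big[\big(2{\bf B}(\NN(u),u)-\NN_<(u,u)\big)\dd t-\sum_j{\bf C}_j(u,u)\dd W^j\Big].
\]
Subtract the same identity for $v$. Choose $K_0$ so that $\|{\bf B}(u,u)-{\bf B}(v,v)\|_r\le\frac12\|u-v\|_r$ on $[0,\tau]$. By \eqref{three}, the drift and diffusion coefficients are Lipschitz on the ball of radius $R$ in $H^r$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities finish the proof.
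\end{proof}

\begin{proof}[Proof of Theorems \ref{T-dep}{\rm(i)} and \ref{T-H1}]
Theorem \ref{T-dep}(i) is Lemma \ref{L-Lip} with $r=s$ and $\tau=T_R$.

For Theorem \ref{T-H1}, the solutions with data $P_{\le N}u_0$ are global and conserve the $H^1$ norm, by Theorem \ref{T-global}(III). By Lemma \ref{L-Lip} with $\tau=\infty$, they form a Cauchy sequence in $L^2(\Omega;C([0,T];H^1))$ for every $T$. The limit is an $H^1$ solution and conserves the norm. The same lemma gives the Lipschitz estimate. Applied up to exit times from balls of $H^1$, it also gives uniqueness.
\end{proof}

\subsection{Failure of uniform continuity}

\begin{proof}[Proof of Theorem \ref{T-dep}{\rm(ii)}]
Let $\lambda=R/2$, let $\kappa\in(0,1]$ be a small constant to be chosen, and put $\epsilon=\kappa n^{\alpha-2}$, which tends to $0$. Take
\[
v_0^n=2\lambda n^{-s}\cos(nx_1)\,e_1,\qquad u_0^n=v_0^n+2\epsilon\cos(x_1)\,e_1 .
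\]
For large $n$ these belong to $X_R$, and their distance in $H^s$ tends to zero. Equation \eqref{pure} is invariant under translations. For fields depending only on $x_1$, it is also invariant under a change of sign of the last $d-1$ components. By uniqueness, $u^n=\varphi(t,x_1)e_1$, and $v^n$ is $2\pi/n$-periodic in $x_1$. In particular, the Fourier coefficient of $v^n$ at $(n+1)e_1$ vanishes.

From now on frequencies are integers, $a(k)$ means $a(ke_1)$, and $\NN$ denotes the first component of $\NN(u^n)$. Put
\[
z(k)=n^s\hat\varphi(k),\qquad y_k=\ee^{-\ii a(k)\cdot W}z(k).
\]
It suffices to bound $\E|y_{n+1}(T)|$ from below. In what follows, implicit constants do not depend on $n$ or $\kappa$, and $n$ is large depending on $\kappa$. The terms $o(1)$ tend to zero as $n\to\infty$, uniformly on $[0,T]\times\Omega$.

\smallskip\noindent
\emph{Pathwise bounds.} We have $\|\varphi\|_s\le2R$, so $|z(l)|\lesssim1$ for $|l|\ge n/4$. Since $n^{1-s}\le\epsilon$, conservation of the $H^1$ norm gives $\|\varphi\|_1\lesssim\epsilon$. By the one-dimensional Sobolev embedding and interpolation,
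\[
\sum_\eta|\hat\varphi(\eta)|\lesssim\epsilon,\qquad\sum_\eta\jb\eta|\hat\varphi(\eta)|=o(1).
\]
For $|\xi|\ge|\eta|$, \eqref{nbound} gives $|\nn|\lesssim\jb\xi+\jb\xi\jb\eta/\jb\zeta$. In one dimension this implies $\|\NN\|_0\lesssim\|\varphi\|_1^2\lesssim\epsilon^2$. Hence $\|\varphi(t)-U(t)\varphi(0)\|_0\lesssim\epsilon^2$, and therefore
\begin{equation}\label{lowmodes}
|\hat\varphi(1)|\ge\frac\epsilon2,\qquad\sum_{2\le|\eta|\le n/8}\frac{|\hat\varphi(\eta)|}{|\eta|}\lesssim\epsilon^2 .
\end{equation}
For $n/2\le l\le2n$ we have
\begin{equation}\label{highmodes}
n^s\widehat\NN(l)=\ii l\sum_{|\eta|\le n/8}\hat\varphi(\eta)z(l-\eta)+o(1).
\end{equation}
Indeed, for interactions with an input $|\eta|\le n/8$ we use \eqref{para}. In the other interactions the two inputs are comparable, and $n^s|\nn|\lesssim|\xi|^s|\eta|$. Both errors are $O(\sum\jb\eta|\hat\varphi(\eta)|)$. Since $n\epsilon\to\infty$, it follows that $|n^s\widehat\NN(l)|\lesssim n\epsilon$.

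\smallskip\noindent
\emph{Martingale decomposition.} Let $k\in\{n,n+1,n+2\}$. Since $\hat\varphi(0)=0$, \eqref{highmodes} gives
\[
y_k'=-\ii k\sum_{1\le|\eta|\le n/8}G_{k,\eta}+o(1),\qquad G_{k,\eta}=\ee^{-\ii a(k)\cdot W}\hat\varphi(\eta)z(k-\eta).
\]
Put $\Phi_{k,\eta}=a(\eta)+a(k-\eta)-a(k)$. By Hypothesis \ref{HA}, $|\Phi_{k,\eta}|$ is comparable to $n^{\alpha-1}|\eta|$. Omitting the indices, It\^o's formula gives
\[
G\dd t=\frac2{|\Phi|^2}\big(\ii G\,\Phi\cdot{\rm d}W-{\rm d}G+D\dd t\big),
\]
where
\[
|G|\lesssim\epsilon,\qquad|D|\le|\widehat\NN(\eta)z(k-\eta)|+|\hat\varphi(\eta)\,n^s\widehat\NN(k-\eta)|\lesssim n\epsilon^2 .
\]
Multiply by $-\ii k$, sum over $\eta$ and integrate in time. The boundary terms are $O(n^{3-2\alpha}\epsilon)=O(n^{1-\alpha})=o(1)$. The terms containing $D$ are $O(n^{4-2\alpha}\epsilon^2)=O(\kappa^2)$. Thus
\begin{equation}\label{mart}
y_k(t)=y_k(0)+\int_0^tg_k\cdot{\rm d}W+O(\kappa^2)+o(1),\qquad g_k=2k\sum_{1\le|\eta|\le n/8}\frac{G_{k,\eta}\Phi_{k,\eta}}{|\Phi_{k,\eta}|^2}.
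\end{equation}

\smallskip\noindent
\emph{Lower bound.} We have $|g_k|\lesssim n^{2-\alpha}\epsilon=\kappa$. Also $y_n(0)=\lambda$ and $y_{n+1}(0)=y_{n+2}(0)=0$. By \eqref{mart}, for $t\le T$,
\[
\|y_n(t)-\lambda\|_{L^2(\Omega)}+\|y_{n+2}(t)\|_{L^2(\Omega)}\lesssim\kappa+o(1).
\]
In $g_{n+1}$ we separate the terms $\eta=1$, $\eta=-1$ and $|\eta|\ge2$. By \eqref{lowmodes},
\[
|g_{n+1}|\ge c\kappa|y_n|-C\kappa|y_{n+2}|-C\kappa\epsilon .
\]
Hence $\|g_{n+1}(t)\|_{L^2(\Omega)}\ge c\kappa\lambda-C\kappa^2-o(1)$. The It\^o isometry and \eqref{mart} now yield
\[
\liminf_{n\to\infty}\|y_{n+1}(T)\|_{L^2(\Omega)}\ge c\sqrt T\kappa\lambda-C\kappa^2,
\]
which is positive for small $\kappa$. Since $|y_{n+1}|\lesssim1$, we conclude that $\liminf_n\E|y_{n+1}(T)|>0$.
\end{proof}

\begin{Remark}
The restriction on the mean cannot be dropped from Theorem \ref{T-dep}(i), whatever the order of the noise. This follows from the usual device of adding a small constant \cite{HKM,Tang}. Take $u_0^n=v_0^n+\frac{\pi}{nT}e_1$. Then $u^n$ is $2\pi/n$-periodic and tends to zero in $H^1$, so \eqref{highmodes} holds with only the term $\eta=0$. This gives $y_n'=-\frac{\ii\pi}Ty_n+o(1)$, and hence $y_n(T)=-\lambda+o(1)$. The same coefficient for $v^n$ is $\lambda+o(1)$.
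\end{Remark}

\appendix
\section{Auxiliary results}\label{App}

By \eqref{EP}, $\NN(u)=\NN(u,u)$, where
\[
\widehat{\NN(f,g)}(\zeta)=\int_{\xi+\eta=\zeta}\nn(\xi,\eta)[\hat f(\xi),\hat g(\eta)]
\]
and the symmetric symbol $\nn$ is given by
\begin{equation}\label{nsymbol}
2\nn(\xi,\eta)[X,Y]=\frac{\ii}{\jb\zeta^2}\Big\{\jb\xi^2(Y\cdot\zeta)X+\jb\eta^2(X\cdot\zeta)Y+(X\cdot Y)\big(\jb\eta^2\xi+\jb\xi^2\eta\big)\Big\}.
\end{equation}

\begin{Lemma}\label{L-N}
For $u\in H^s$ with $s>d/2+3$, we have $\jb{\NN(u),u}_1=0$. Moreover, for $r\ge1$, $\delta>0$ and $H\ge1$,
\begin{gather}
|\nn(\xi,\eta)|\lesssim|\zeta|\jb\zeta^{-2}(\jb\xi+\jb\eta)^2,\label{nbound}\\
\jb\zeta^r|\nn(\xi,\eta)|\lesssim\big(\jb\zeta/\jb\xi\big)^{r-1}\jb\xi^r(\jb\zeta+\jb\eta)\qquad\text{if }|\xi|\ge|\eta|,\label{nweight}\\
\|P_{\le H}\NN(f,g)\|_r\lesssim H^{d/2+\delta}\big(\|f\|_r\|g\|_1+\|f\|_1\|g\|_r\big).\label{Nlow}
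\end{gather}
In the region $|\eta|\le|\xi|/2$,
\begin{equation}\label{para}
2\nn(\xi,\eta)[X,Y]=\ii(\xi\cdot Y)X+\mathfrak r(\xi,\eta)[X,Y],\qquad|\partial_\xi^\gamma\mathfrak r|\lesssim_\gamma\jb\eta\jb\xi^{-|\gamma|}.
\end{equation}
\end{Lemma}

\begin{proof}
Integration by parts gives
\[
\int u\cdot\big[(u\cdot\nabla)m+({\rm div}\,u)m\big]=-\int m\cdot(u\cdot\nabla)u=-\int u\cdot(\nabla u)^Tm,
\]
which is the first assertion. The identity $\jb\eta^2\xi+\jb\xi^2\eta=\jb\eta^2\zeta+(\zeta\cdot(\xi-\eta))\eta$ gives \eqref{nbound}. Then \eqref{nweight} follows from $\jb\xi\le\jb\zeta+\jb\eta$.

For \eqref{Nlow}, assume by symmetry that $|\xi|\ge|\eta|$. By \eqref{nweight}, $\jb\zeta^r|\nn|\lesssim\jb\xi^r(H+\jb\eta)$ for $|\zeta|\le H$. The part with $|\eta|\ge H$ is bounded pointwise in $\zeta$ by $C\|f\|_r\|g\|_1$. Its $L^2$ norm on $|\zeta|\le H$ is therefore $\lesssim H^{d/2}\|f\|_r\|g\|_1$. For the part with $|\eta|<H$, use Young's inequality together with $H\|\hat g\|_{L^1(|\eta|<H)}\lesssim H^{d/2+\delta}\|g\|_1$, which holds since $d\ge2$.

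Finally, let $|\eta|\le|\xi|/2$. Then $\jb\zeta$ is comparable to $\jb\xi$. The difference $\jb\xi^2\jb\zeta^{-2}\zeta-\xi$ obeys the bound claimed for $\mathfrak r$, by the mean value theorem in $\eta$. The last two terms in \eqref{nsymbol} obey it by inspection.
\end{proof}

\end{document}
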